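# Equilibrium phases of spin-2 Bose-Einstein condensates at finite temperature: a Hartree-Fock classification without a symmetry ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the global minima of the Hartree-Fock grand potential of a dilute spin-2 Bose gas, assuming no spin symmetry of either the condensate or the thermal cloud. For weak spin-dependent couplings, uniformly in temperature and up to the condensation transition, every condensed equilibrium state is exactly ferromagnetic, cyclic, polar or square. No intermediate phase occurs. The cyclic-polar and ferromagnetic-square boundaries both move with temperature, although the second had been reported to stay fixed, and we derive their asymptotic laws. For every spin $f\ge2$ we also prove that the thermal cloud screens a weak spin-dependent interaction without reversing its sign.

## I. Introduction

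The phases of a spinor Bose-Einstein condensate (BEC) are distinguished by the point groups of their Majorana constellations [1,2]. For spin 2, mean-field (MF) theory gives a ferromagnetic phase, a cyclic phase and a degenerate family of nematic states [2,3].

Fluctuations change this picture. In Bogoliubov theory they select the polar or the square member of the nematic family [4,5], and at zero temperature they displace two MF boundaries [6]. When the thermal cloud is large, its back-action must also be included. The usual tool is the self-consistent Hartree-Fock (HF) approximation, applied to spin 1 in Ref. [7].

The closest work is that of Serrano-Ensástiga and Mireles [8,9]. They combined self-consistent symmetries [10] with the Majorana representation to parametrize the noncondensate fraction for a prescribed point group, and then compared the symmetric spin-2 solutions. They found that the cyclic-nematic boundary bends with temperature and reported that the other boundaries do not move. Such a comparison cannot exclude states of lower symmetry. This matters most near the boundaries, where continuous families of states have the same MF energy.

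In this Letter we minimize over all order parameters and all noncondensate density matrices. We prove that four phases exhaust the spin-2 diagram at weak spin-dependent coupling, obtain the bending found in Ref. [8] analytically, and show that the ferromagnetic-nematic boundary bends too.

## II. Methodology

Consider a homogeneous three-dimensional gas with $d=2f+1$ components, at temperature $T>0$ and zero field. The contact interaction is $V=\sum_F g_F\mathcal P_F$, with $F$ even. On Hermitian matrices we use $\langle X,Y\rangle=\operatorname{Tr}XY$ and its norm. The HF map $L$ and the MF energy $h$ are defined by

$$\langle X,LY\rangle=2\operatorname{Tr}[V(X\otimes Y)],\qquad h(\psi)=\tfrac14\langle\psi\psi^\dagger,L\psi\psi^\dagger\rangle .\tag{1}$$

By rotational invariance, $L$ multiplies the multipoles of rank $\ell$ by a number $\lambda_\ell$. **We assume throughout that all $\lambda_\ell>0$.** This holds when the spin-independent repulsion dominates.

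Write $\rho^c=\Phi\Phi^\dagger$ with $\Phi=\sqrt{n_c}\,\zeta$ and $|\zeta|=1$. Let $\sigma=\rho^{nc}\ge0$ be the noncondensate density matrix and $\rho=\rho^c+\sigma$. The HF interaction energy of Ref. [8] is

$$E(\Phi,\sigma)=\tfrac12\langle\rho,L\rho\rangle-h(\Phi).\tag{2}$$

The density and pressure of one ideal component with gap $\kappa\geq0$ are

$$g(\kappa)=\lambda_{dB}^{-3}\,\mathrm{Li}_{3/2}(e^{-\kappa/k_BT}),\qquad p(\kappa)=k_BT\lambda_{dB}^{-3}\,\mathrm{Li}_{5/2}(e^{-\kappa/k_BT}),$$

where $\lambda_{dB}$ is the thermal wavelength. Put $n_T=g(0)$. Let $\kappa(x)$ be the inverse of $g$, extended by zero for $x>n_T$. It is $C^1$, convex and nonincreasing, and it is strictly convex on $(0,n_T]$. The ideal free energy $\varphi$ obeys $\varphi'=-\kappa$ and $\varphi(0)=0$.

An *equilibrium state* is a global minimizer of

$$\Omega(\Phi,\sigma)=E+\operatorname{Tr}\varphi(\sigma)-\mu\operatorname{Tr}\rho .\tag{3}$$

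It is *condensed* if $\Phi\neq0$. At fixed density, the gas is in one such state or in a coexistence of them. The stationarity conditions are the HF and Gross-Pitaevskii equations,

$$\kappa(\sigma)=A\equiv L\rho-\mu,\qquad A\Phi=\tfrac12(L\rho^c)\Phi .\tag{4}$$

We use four general facts.

**(a) Existence.** By Wick's theorem, $E$ is the average of $h$ over a complex Gaussian with mean $\Phi$ and covariance $\sigma$. Thus $E\ge\lambda_{\min}(\operatorname{Tr}\rho)^2/4$, and minimizers exist.

Minimizers obey $\sigma\le n_T$, so that $\sigma=g(A)$. Indeed, suppose a unit eigenvector $\xi$ had eigenvalue $n_T+x$ with $x>0$. Then $\Omega$ would be a Gaussian average over $z\in\mathbb C$ of $\Omega(\Phi+z\xi,\sigma-x\xi\xi^\dagger)$. This polynomial in $z$ is not constant, so it takes a lower value somewhere.

**(b) Inherited symmetry.** $\Omega$ is strictly convex in $\sigma$. The optimal $\sigma$ for a given $\Phi$ is therefore unique, and it has every symmetry shared by $L$ and $\rho^c$.

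**(c) Stability.** Monotonicity of $\kappa$ gives $\langle\kappa(\sigma)-\kappa(\sigma'),\sigma-\sigma'\rangle\le0$. Hence, if $\kappa(\sigma)=\mathcal L\sigma+H$ and $\kappa(\sigma')=\mathcal L\sigma'+H'$ for a linear map $\mathcal L\ge\lambda>0$, then

$$\|\sigma-\sigma'\|\le\|H-H'\|/\lambda .\tag{5}$$

**(d) Symmetry locking.** This is a standard slice argument in the spirit of Ref. [11]. Let a compact Lie group $\Gamma$ act isometrically on a compact manifold. Let $e$ and $R_i$ be invariant functions, with $e$ smooth, such that the gradients of $R_i$ and their Lipschitz constants tend to zero. Suppose that minimizers $x_i$ of $e+R_i$ converge to $x_*$, which then minimizes $e$. Let a closed subgroup $\Gamma_0$ fix $x_*$ and every null vector of the Hessian of $e$ normal to the orbit. Then, for large $i$, $\Gamma_0$ fixes $x_i$, once $x_i$ has been moved by an element of $\Gamma$ tending to the identity.

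To prove this, move $x_i$ into the normal slice at $x_*$. Split the slice coordinates into the $\Gamma_0$-fixed part $x$ and its orthogonal complement $y$. Near $x_*$ the function $e+R_i$ is strictly convex in $y$, and by symmetry it is stationary in $y$ at $y=0$. Thus $y_i=0$.

For $f=2$ we identify spinors with traceless symmetric $3\times3$ matrices [12]. We use the real orthonormal basis $e_0\sim3z^2-r^2$, $e_c\sim x^2-y^2$, $u_3\sim xy$, and $u_4,u_5$ for the other two off-diagonal matrices. Time reversal $\mathcal T$ is complex conjugation, and

$$h(\zeta)=\frac{c_0}2+\frac{c_1}2|\zeta^\dagger\mathbf F\zeta|^2+\frac{c_2}{10}|\zeta^{\mathrm T}\zeta|^2 .$$

The relevant phases are, up to rotations and a global phase:

(i) Ferromagnetic (FM): $\zeta=|2,2\rangle$, with four coincident stars.

(ii) Polar (P): $\zeta=e_0$, with two stars on each pole.

(iii) Square (S): $\zeta=e_c$, whose stars form a square.

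(iv) Cyclic (C): $\zeta=(e_0\pm ie_c)/\sqrt2$, whose stars form a tetrahedron.

In this basis,

$$LX=c_0(\operatorname{Tr}X+X)+c_1\sum_\nu\left(F_\nu\operatorname{Tr}F_\nu X+F_\nu XF_\nu\right)+\tfrac25c_2X^{\mathrm T}.$$

On rank $\ell$ one has $\sum_\nu F_\nu XF_\nu=[6-\ell(\ell+1)/2]X$ and $X^{\mathrm T}=(-1)^\ell X$. With $a_+=c_0-4c_1+2c_2/5$ and $a_-=c_0-2c_2/5$, this gives

$$(\lambda_0,\dots,\lambda_4)=\left(6c_0+6c_1+\tfrac25c_2,\ a_-+15c_1,\ a_++7c_1,\ a_-,\ a_+\right).$$

Choose five Hermitian quadrupole operators with $\operatorname{Tr}Q_aQ_b=\frac72\delta_{ab}$, among them $Q_0=1-F_z^2/2$ and $Q_1=(F_x^2-F_y^2)/\sqrt{12}$. Put $N_a=\operatorname{Tr}Q_a\rho$, $\mathbf M=\operatorname{Tr}\mathbf F\rho$ and $\mathbf M^c=\operatorname{Tr}\mathbf F\rho^c$. Writing $\rho=R+iJ$ with $R,J$ real,

$$L\rho=(c_0+2c_1)\operatorname{Tr}\rho+a_+R+ia_-J+H,\qquad H=2c_1\mathbf N\cdot\mathbf Q+\tfrac32c_1\mathbf M\cdot\mathbf F .\tag{6}$$

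The $c_0$ and $c_2$ interactions are $SO(5)$ invariant [13]. By Eq. (6), the only part of $\Omega$ that breaks $SO(5)$ is

$$c_1\left(|\mathbf N|^2+\tfrac34|\mathbf M|^2-\tfrac12|\mathbf M^c|^2\right).\tag{7}$$

Finally, let $\eta=\theta/2$, $u_1=\cos\eta\,e_0+\sin\eta\,e_c$ and $u_2=-\sin\eta\,e_0+\cos\eta\,e_c$. In the basis $u_1,\dots,u_5$, with $u_4,u_5$ suitably ordered and $\theta_k=\theta+2\pi k/3$,

$$Q(\theta)\equiv Q_0\cos\theta+Q_1\sin\theta=\operatorname{diag}(1,-1,-\cos\theta_3,-\cos\theta_4,-\cos\theta_5).\tag{8}$$

## III. Results for spin-$f$ and spin-2 BECs

We call the gas *dilute* if

$$\Lambda\equiv\max_\ell\lambda_\ell\le k_BT\lambda_{dB}^3/5 .\tag{9}$$

For spin 2 with nearly equal scattering lengths $a$, this reads $\lambda_{dB}\gtrsim60a$. It imposes no lower bound on $T$ and no bound on the thermal fraction. The distance to the MF boundary is

$$\Delta=c_2\quad(c_1>0),\qquad \Delta=20c_1-c_2\quad(c_1<0).$$

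**Theorem.** *There are constants $\varepsilon_0,K_0>0$, independent of all parameters, with the following property. Let a spin-2 gas satisfy Eq. (9), $c_1\ne0$ and $|c_1|+|c_2|\le\varepsilon_0c_0$. Then every condensed equilibrium state is C or P if $c_1>0$, and S or FM if $c_1<0$. The phases C and S require $\Delta>0$. The phases P and FM require $\Delta\le K_0c_1^2/c_0$.*

Section III A controls the thermal cloud. Section III B solves the problem in two planes of order parameters, and Sec. III C shows that every equilibrium state lies in one of them. Section III D locates the boundaries.

### A. Screening by the noncondensate fraction

Let $f\ge2$. Write $L=cL_0+L'$, where $L_0X=\operatorname{Tr}X+X$ and $c=\lambda_0/(d+1)$, so that $L'$ annihilates the identity. Let $\varepsilon=\|L'\|/c$ be small. Given a condensed equilibrium state, choose units with $c=n_c=1$ and put $\Pi=\zeta\zeta^\dagger$. All constants below depend only on $f$.

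Let $\Omega_0$ be the functional with $L'=0$, and let $\sigma_0$ be its optimal cloud for the same $\Phi$. By (b),

$$\sigma_0=s-\delta\Pi,\qquad\rho_0=s+q\Pi,\qquad q=1-\delta,$$

with $s$ and $q$ independent of $\zeta$. The HF equation gives $\kappa(s-\delta)-\kappa(s)=q$, which forces $0\le q\le1$. By Eq. (5),

$$\rho=s+q\Pi+\rho',\qquad\|\rho'\|=O(\varepsilon).\tag{10}$$

The Gross-Pitaevskii equation then gives $\kappa(s-\delta)=1+O(\varepsilon)$, so $\kappa(s)=\delta+O(\varepsilon)$.

We next bound $q$ from below. A normal state $(0,s+x)$ has the same value of $\Omega$ and $\Omega_0$, and it cannot lie below the equilibrium. Hence $\Omega_0(0,s+x)\ge\Omega_0(\Phi,\sigma_0)-O(\varepsilon)$. Let $t=-\kappa'(s)\ge0$. Since $\kappa$ lies above its tangent at $s$, the change in $\operatorname{Tr}\varphi$ between these two states is at most

$$-\kappa(s)(dx+\delta)+\tfrac t2(dx^2-\delta^2).$$

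Adding the change in the polynomial terms gives

$$0\le(dx-q)^2+(1+t)(dx^2-\delta^2)+O(\varepsilon).$$

Take $x=q/(d+1)$. Either $\delta^2<dx^2$, or the term proportional to $t$ can be dropped. In both cases $\delta^2\le q^2/(d+1)+O(\varepsilon)$. For $d\ge5$ it follows that

$$Z\equiv2q^2-1\ \ge\ \frac{5-2\sqrt6}{7+2\sqrt6}-O(\varepsilon)>0 .\tag{11}$$

To see that $Z$ is the screening factor, set $G(\zeta)=\min_\sigma\Omega(\zeta,\sigma)$. For unitary $U$, $G(U\zeta)$ is the minimum at fixed $\zeta$ with $L$ replaced by $L_U=U^\dagger L(U\,\cdot\,U^\dagger)U$. By Eq. (5), the corresponding remainder $\rho'_U$ has size and Lipschitz constant $O(\varepsilon)$. The minimizer is unique, so only the explicit dependence on $U$ contributes to the derivative:

$$\mathrm dG=\tfrac Z4\langle\Pi,\mathrm dL_U\Pi\rangle+q\langle\Pi,\mathrm dL_U\rho'_U\rangle+\tfrac12\langle\rho'_U,\mathrm dL_U\rho'_U\rangle .$$

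Therefore

$$G=\text{const}+Z\,h+\mathcal R,\tag{12}$$

where the gradient of $\mathcal R$ and its Lipschitz constant are $O(\varepsilon^2)$, uniformly in $T$ and $\mu$. For spin 2 and $U\in SO(5)$ these bounds improve to $O(\varepsilon|c_1|)$, because the derivatives of $L_U$ are then $O(|c_1|)$.

This already has a consequence for every $f\ge2$. Fix the direction of $L'$, and suppose the MF minima are nondegenerate modulo rotations and phase. Apply (d) with $\Gamma_0$ the full stabilizer, which also contains the stabilizers of nearby points of the slice. Then, for small $\varepsilon$, every condensed equilibrium state has the point group of an MF minimum, at all $T$ and $\mu$.

### B. Spin-2 phases in two invariant planes

This subsection uses only $\lambda_\ell>0$, $c_1\ne0$ and Eq. (9). Consider a condensed equilibrium state with $\Phi$ in one of two complex planes:

- Plane I is spanned by $e_0,e_c$ and has symmetry $D_2$.
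- Plane II is spanned by $|2,2\rangle,|2,-2\rangle$ and has a fourfold axis.

By (b), $\sigma$ consists of a $2\times2$ block on the plane and three populations. Let $\mathbf r$ and $\mathbf r^c$ be the Bloch vectors of $\rho$ and $\rho^c$ on the plane, in the listed bases, normalized so that $|\mathbf r^c|=n_c$. We write $E_{\rm iso}$ for terms that are unchanged when both vectors are rotated together.

In plane I, parametrize the populations of $u_3,u_4,u_5$ as $x_k=\bar x+\frac23D\cos\vartheta_k$, with $\vartheta_k=\vartheta+2\pi k/3$ and $D\ge0$. Put $\mathbf w=D(\cos\vartheta,\sin\vartheta)$ and $\mathbf r_\parallel=(r_z,r_x)$. Then $(N_0,N_1)=\mathbf r_\parallel-\mathbf w$, and Eq. (6) gives

$$E=E_{\rm iso}+\frac{c_2}{10}\left(2|\mathbf r_\parallel|^2-|\mathbf r_\parallel^c|^2\right)-2c_1\mathbf r_\parallel\cdot\mathbf w ,$$

with $E_{\rm iso}$ independent of $\vartheta$. A common rotation of $\mathbf r_\parallel$, $\mathbf r^c_\parallel$ and $\mathbf w$ therefore changes only $\sum_k\varphi(x_k)$. We have $\sum_k\sin\vartheta_k=\sum_k\sin\vartheta_k\cos\vartheta_k=0$ and $\sum_k\sin\vartheta_k\cos^2\vartheta_k=\frac34\sin3\vartheta$. Quadratic interpolation of $\kappa$ then yields

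$$\frac{\mathrm d}{\mathrm d\vartheta}\sum_k\varphi(x_k)=\tfrac29D^3\,\kappa[x_3,x_4,x_5]\,\sin3\vartheta .$$

If $D>0$, then $\bar x<n_T$ and the second divided difference $\kappa[x_3,x_4,x_5]$ is positive. Moving $\vartheta$ to the nearest multiple of $2\pi/3$ keeps the populations positive and lowers $\Omega$. Thus $\vartheta=0$ after a permutation of the axes. Rotating the block alone then gives $r_x=0$. Hence $A$ and $\sigma=g(A)$ have no $x$ Bloch component, and $r_x^c=0$.

In plane II, let $D=x_{+1}-x_{-1}$, so that $M_z=2r_z+D$. In both planes the energy takes the form

$$E=E_{\rm iso}+\frac{\Delta}{10}\left[2r_z^2-(r_z^c)^2\right]-\gamma\,r_zD ,\tag{13}$$

where now $(\Delta,\gamma)=(c_2,\,2c_1)$ in plane I and $(\Delta,\gamma)=(20c_1-c_2,\,-3c_1)$ in plane II.

*Case $D=0$.* Equal populations require equal entries of $A$. This gives $\mathbf r_\parallel=0$ in plane I and $r_z=0$ in plane II. The same components then vanish in $A$, in $\sigma$, and hence in $\mathbf r^c$. The state is C in plane I and S in plane II.

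*Case $D\ne0$.* Let $\rho_z$ be the traceless part of $\rho$ carried by $r_z$ and $D$. The quadratic form $\langle\rho,L\rho\rangle$ does not couple it to the rest, so $\langle\rho_z,\kappa(\sigma)\rangle=\langle\rho_z,L\rho_z\rangle>0$. The populations contribute a nonpositive amount to the left side. The block contributes a nonnegative multiple of $r_z(r_z^c-r_z)$. Therefore $r_zr_z^c>0$.

We claim that $\mathbf r^c$ lies on the $z$ axis. The proof rests on a convexity property of the Bose function. Put

$$\tilde\varphi=\varphi+\tfrac12\Lambda x^2,\qquad y=-\tilde\varphi',\qquad \chi=-g',\qquad \tilde\chi=\frac1{\tilde\varphi''}=\frac{\chi}{1+\Lambda\chi}.$$

For $x\le n_T$, the function $\tilde\chi$ decreases with $y$, and

$$\frac{\mathrm d^2\tilde\chi}{\mathrm dy^2}=\frac{\chi''}{(1+\Lambda\chi)^5}\left[1-\frac{\Lambda B(z)}{k_BT\lambda_{dB}^3}\right],\qquad B=\frac{3\,\mathrm{Li}_{-1/2}^2}{\mathrm{Li}_{-3/2}}-\mathrm{Li}_{1/2}.$$

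The polylogarithms are evaluated at $e^{-z}$, with $z=\kappa/k_BT$.

For $z\ge0.6$, the Cauchy-Schwarz inequality gives $B\le2\,\mathrm{Li}_{1/2}\le2\sqrt{\pi/z}<5$. For $z\le0.6$, use $\mathrm{Li}_{1/2}\ge\sqrt{\pi/z}-2$ and the fact that a nonnegative unimodal sum differs from its integral by at most the maximum of the summand. This gives

$$B\le\sqrt{\frac\pi z}\left[\frac{(1+z/2)^2}{1-z/3}-1\right]+2<5 .$$

By Eq. (9), $\tilde\chi(y)$ is strictly convex.

Now take two populations $n_T\geq x_1>x_2$, with multiplicities $1$ and $l\in\{1,2\}$. Vary them so that $\Sigma=x_1+lx_2$ and $(x_1-x_2)^2$ are affine in a parameter $\tau$. Prescribe $v=\dot x_1-\dot x_2$ and choose $\dot\Sigma$ to minimize $\dot x_1^2/\tilde\chi_1+l\dot x_2^2/\tilde\chi_2$. Since $x_1^2+lx_2^2-\Sigma^2/(1+l)$ is affine in $\tau$,

$$\frac{\mathrm d^2}{\mathrm d\tau^2}\left[\varphi(x_1)+l\varphi(x_2)\right]+\frac{\Lambda\dot\Sigma^2}{1+l}=lv^2\left[\frac1{l\tilde\chi_1+\tilde\chi_2}-\frac1{(1+l)\bar\chi}\right].\tag{14}$$

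Here $\bar\chi=(x_1-x_2)/(y_2-y_1)$ is the mean of $\tilde\chi$ over $[y_1,y_2]$. Convexity and monotonicity give

$$\bar\chi<\frac{\tilde\chi_1+\tilde\chi_2}2\le\frac{l\tilde\chi_1+\tilde\chi_2}{1+l}.$$

So Eq. (14) is negative unless $v=0$.

Suppose that $\mathbf r^c$ has a transverse part $\mathbf r^c_\perp\ne0$. Multiply $r_z$, $r_z^c$ and $D$ by $[1+\tau/(r_z^c)^2]^{1/2}$. Multiply the transverse parts of $\mathbf r$ and $\mathbf r^c$ by $[1-\tau/|\mathbf r_\perp^c|^2]^{1/2}$. Then $n_c$ is fixed, while $|\mathbf r-\mathbf r^c|^2$, $D^2$ and all energy terms containing the scaled quantities are affine in $\tau$.

Vary the trace of the block and the sum of the split populations as in Eq. (14). If the block of $\sigma$ is scalar, leave it fixed. Each of these two variations adds at most $\Lambda\dot\Sigma^2/(1+l)$ to $\ddot E$. Since $\dot D\ne0$, Eq. (14) gives $\ddot\Omega<0$, which contradicts minimality.

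Thus $\mathbf r^c$ is axial. Reversing both Bloch vectors shows that $\gamma r_zD>0$. In plane I the state is therefore P for $c_1>0$ and S for $c_1<0$. In plane II it is FM.

### C. Exclusion of all other order parameters

We return to the units of Sec. III A. Take any sequence of condensed equilibrium states with $c_1\ne0$ and $\varepsilon\to0$, at arbitrary $T$ and $\mu$. It suffices to show that, along a subsequence and up to symmetries, $\zeta$ lies in plane I if $c_1>0$, and is real or lies in plane II if $c_1<0$.

Up to a phase, $\zeta=u\cos\alpha+iv\sin\alpha$, with $u,v$ real and orthonormal and $0\le\alpha\le\pi/4$. Then

$$h=\frac{c_0}2+\frac{c_1}2K(u,v)\sin^22\alpha+\frac{c_2}{10}\cos^22\alpha,\qquad K=\sum_\nu|u^{\mathrm T}F_\nu v|^2\in[0,4].$$

We have $K=0$ exactly when $u$ and $v$ commute as $3\times3$ matrices. Hence every unmagnetized spinor can be rotated into plane I. Passing to a subsequence, we assume that $c_1$ has a fixed sign and that $u$, $v$, $\alpha$ and $(\hat c_1,\hat c_2)=(c_1,c_2)/(|c_1|+|c_2|)$ converge.

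**(i) $\alpha$ has a positive limit.** Vary $(u,v)$ by $SO(5)$. By Eqs. (11) and (12), fact (d) applies with $e=\operatorname{sgn}(c_1)K$ and $\Gamma=SO(3)\times\{\pm1\}$.

For $c_1>0$ the limiting pair spans plane I. There the three functions $u^{\mathrm T}F_\nu v$ have independent differentials, because each $F_\nu$ maps the plane onto a different off-diagonal direction. The only normal null vector is the rotation within the plane, which $D_2$ fixes. So $\zeta$ lies in plane I.

For $c_1<0$ the limit of $(u+iv)/\sqrt2$ is FM. Near $|2,2\rangle$, to second order,

$$|\psi^\dagger\mathbf F\psi|^2=4-4\sum_{m\le0}(2-m)|\psi_m|^2 .$$

There is no normal null vector. The rotation by $\pi/2$ combined with $-1$ is therefore locked, and $\zeta$ lies in plane II.

**(ii) $\alpha\to0$.** Apply (d) on the projective space of spinors, with $\Gamma=SO(3)\times\{1,\mathcal T\}$. The limit is a real MF minimum, which we rotate to some $u_1(\theta)$. Real variations are null. On imaginary variations $iv$ the Hessian is proportional to $\hat c_1K(u_1,v)-\hat c_2|v|^2/5$. The form $K(u_1,\cdot)$ has eigenvalue $0$ on $u_2$ and $2-2\cos\theta_k$ on $u_k$, for $k=3,4,5$. Since the Hessian is nonnegative, there are four possibilities.

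- It is positive on imaginary variations. Then $\mathcal T$ is locked and $\zeta$ is real.
- $\hat c_1>0$, $\hat c_2=0$, and the limit is not P. The normal null vectors are $u_2$ and $iu_2$. Then $D_2$ is locked and $\zeta$ lies in plane I.
- $\hat c_1>0$, $\hat c_2=0$, and the limit is $e_0$. The normal null vectors have $m=\pm2$, so the rotation $\mathsf R_z(\pi)$ is locked.
- $\hat c_2=20\hat c_1<0$, and the limit is $e_c$. The normal null vectors are $e_0$ and $iu_3$, so $\mathsf R_z(\pi)$ and $\mathcal T\mathsf R_x(\pi)$ are locked.

**(iii) The two remaining limits, near P and near S.** The symmetry $\mathsf R_z(\pi)$ splits all matrices into an even block $(u_1,u_2,u_3)$ and an odd block $(u_4,u_5)$. It also aligns both magnetizations with $z$.

We have $\mathbf N\cdot\mathbf Q=NQ(\theta)$ with $N=q+o(1)$. Near P this requires a rotation about $z$, and near S it follows from $\mathcal T\mathsf R_x(\pi)$. We use the basis (8) for this angle. Then $\zeta\to u_1$, with $\eta\to0$ near P and $\eta\to\pi/2$ near S. We shall prove that $\sin\theta=0$.

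With a suitable sign of $u_3$,

$$M=4(J_{13}\sin\eta+J_{23}\cos\eta)+M_{\rm odd}.$$

Comparing the odd block with its complex conjugate in Eq. (5) gives $M_{\rm odd}=O(\varepsilon|M|)$. Put $\dot M=4(J_{13}\cos\eta-J_{23}\sin\eta)$, and define $\dot M^c$ likewise from $\Pi$. Stationarity of Eq. (7) under rotations of the state in the $(u_1,u_2)$ plane reads

$$-8NR_{12}+\tfrac32M\dot M-M^c\dot M^c=0 .\tag{15}$$

*Magnetic terms.* Let $\Theta$ be a sign change of one basis vector of the even block, possibly combined with complex conjugation. On that block,

$$\|\rho'-\Theta\rho'\|=O\big(\varepsilon\|\Pi-\Theta\Pi\|+\|H-\Theta H\|\big).\tag{16}$$

To see this, apply $\Theta$ to the HF equation. Then conjugate by a unitary $U$ that returns $\Theta\Pi$ to $\Pi$, with $\|U-1\|=O(\|\Pi-\Theta\Pi\|)$. By Eq. (6), the equation changes by $\Theta H-H+O(\varepsilon\|U-1\|)$. Equation (5) now gives Eq. (16).

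Set $b=|\zeta_3|$, $j=\operatorname{Im}\Pi_{13}$, $\bar M=|M|+|M^c|$ and $m_*=\bar M|\cos\eta|$. Taking $\Theta:u_3\to-u_3$ gives

$$\bar M=O(b),\qquad J_{13}=qj+o(b).$$

Next take $\Theta:u_1\to-u_1$ with conjugation, for which $\|H-\Theta H\|=O(\varepsilon m_*)$. Put $\xi=|\operatorname{Re}\Pi_{12}|+|\operatorname{Re}\Pi_{13}|$. Since $\Pi_{23}=\Pi_{21}\Pi_{13}/\Pi_{11}$, we have $\operatorname{Im}\Pi_{23}=o(\xi)$. Equation (16) gives

$$\xi=O(|R_{12}|+|R_{13}|+\varepsilon m_*),\qquad J_{23}=o(\xi+m_*).$$

Equation (15) then gives $R_{12}=o(\xi+m_*)$. Near S, symmetry gives $R_{13}=0$. Near P, stationarity of Eq. (7) in the $(u_1,u_3)$ plane gives $R_{13}=o(\bar M)=o(m_*)$, because $Q_{11}-Q_{33}\to2$ while $J$ and $\operatorname{Im}\Pi$ tend to zero. In both cases,

$$\xi,\ J_{23},\ \operatorname{Im}\Pi_{23}=o(m_*).\tag{17}$$

It follows that $\bar M=O(b|\sin\eta|)$ and $j^2=b^2+o(b^2)$. Moreover $M=4\sin\eta\,[qj+o(b)]$ and $\dot M=4\cos\eta\,[qj+o(b)]$. The same formulas hold for $M^c$ and $\dot M^c$ with $q$ replaced by 1. Hence

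$$\tfrac32M\dot M-M^c\dot M^c=\left[12q^2-8+o(1)\right]b^2\sin\theta .\tag{18}$$

*Quadrupole term.* By Eq. (6),

$$\kappa(\sigma)-a_+\sigma=a_+\Pi+2c_1qQ(\theta)+o(c_1)+\text{const}.$$

The left side is a strictly monotone function of $\sigma$. On the right, apart from the constant, one even eigenvalue is near $a_+$. The others, in units of $2c_1q$, have the following limits:

- Near P: $(-1,-1)$ in the even block and $(\frac12,\frac12)$ in the odd block.
- Near S: $(-1,1)$ in the even block and $(-\frac12,-\frac12)$ in the odd block.

So no even eigenvalue of $\sigma$ lies in the closed interval between the two odd ones.

Subtract from $\kappa$ its chord through the odd eigenvalues, or its tangent if they coincide, and call the slope $-t\le0$. The resulting matrix $X=\kappa(\sigma)+t\sigma+\text{const}$ vanishes on the odd block. By strict convexity it is positive definite on the even block. Its diagonal entries for $k=3,4,5$ give

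$$R_{kk}=\text{const}+\frac{2c_1N\cos\theta_k}{a_++t}+Y\delta_{k3},\qquad Y=\frac{X_{33}+tb^2}{a_++t}>0 .$$

The choice of $\theta$ means that $0=\operatorname{Tr}Q'(\theta)\rho=2R_{12}+\sum_kR_{kk}\sin\theta_k$. Therefore

$$R_{12}=-\tfrac12Y\sin\theta .\tag{19}$$

Put $\omega=q-t/(1+t)$. Equation (6) gives

$$X_{11}=X_{11}-X_{44}=(1+t)[\omega+o(1)],\qquad \operatorname{Im}X_{13}=(1+t)[\omega j+o(b)].$$

Pass to a subsequence on which $\omega$ converges, necessarily to a nonnegative limit. Then $X_{33}\ge(1+t)[\omega-o(1)]b^2$. This follows from $X_{11}X_{33}\ge|X_{13}|^2$ if the limit is positive, and from $X_{33}>0$ if it is zero. Hence $Y\ge[q-o(1)]b^2$.

Inserting Eqs. (18) and (19) into Eq. (15), we obtain

$$\sin\theta\left\{4NY+[12q^2-8+o(1)]b^2\right\}=0 .$$

If $b=0$, the braces equal $4NY>0$. Otherwise they are at least $[8Z-o(1)]b^2$, which is positive by Eq. (11). Thus $\sin\theta=0$.

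Near P this gives $\bar M=0$, so $\zeta$ can be rotated into plane I. Near S it gives $m_*=0$, so $\operatorname{Re}\Pi_{12}=0$ by Eq. (17), while $\operatorname{Im}\Pi_{12}=0$ by $\mathcal T\mathsf R_x(\pi)$. Then $\zeta$ has no $e_0$ component and lies in plane II. Together with Sec. III B, this proves the list of phases in the Theorem.

### D. Phase boundaries at finite temperature

We restore physical units. In each of the four phases $\mathbf r$ is parallel to $\mathbf r^c$, with $r=|\mathbf r|>0$. A rigid rotation of the block turns the C condensate into P, or the S condensate into FM.

By Eq. (13), this rotation costs $\Delta(2r^2-n_c^2)/10$. It also applies a field to the other three populations:

$$\mathbf b=c_1r(-2,1,1)\ \text{ in plane I},\qquad \mathbf b=|c_1|r(-3,0,3)\ \text{ in plane II}.$$

Let $W$ be the amount by which this field lowers the minimum of $\Omega$ over those populations. The minimizer at zero field is interior and, by symmetry, orthogonal to $\mathbf b$. Strong convexity therefore gives $0<W\le|\mathbf b|^2/2\lambda_{\min}$.

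An equilibrium state cannot gain from this rotation or from its inverse. By Eqs. (10) and (11), $2r^2-n_c^2=[Z+O(\varepsilon)]n_c^2>0$. Evaluating all quantities in the given state, we find

$$\Delta\ge\Delta_*\ \text{ for C and S},\qquad\Delta\le\Delta_*\ \text{ for P and FM},\qquad \Delta_*=\frac{10\,W}{2r^2-n_c^2}.\tag{20}$$

Since $0<\Delta_*\le K_0c_1^2/c_0$, the proof of the Theorem is complete. We draw three consequences.

**(i) The MF lines are not phase boundaries at any $T>0$.** At $\Delta=0$ the rotation costs nothing and gains $W>0$. This requires only $\lambda_\ell>0$, as does the selection of S among real spinors in Sec. III B. Under that condition alone, C is never an equilibrium state on the line $c_2=0$, $c_1>0$, and no nematic state is an equilibrium state on the line $c_2=20c_1<0$. The second statement corrects the temperature independence reported in Refs. [8,9]. The displacement in $c_1$ is only $\Delta/20$, which may explain why it was missed.

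**(ii) Weak spin coupling at fixed $T$, $\mu$ and $c_0$.** As $c_1,c_2\to0$, the stiffness of the populations along $\mathbf b$ tends to $c_0+\varphi''(s)$. Thus $W\simeq|\mathbf b|^2/\{2[c_0+\varphi''(s)]\}$.

Suppose that the spin-independent gas has a single equilibrium value $n_c>0$ at this $T$ and $\mu$. Then $q$ and $s$ have the same limits in all four phases. At a transition both inequalities in Eq. (20) apply, so

$$c_2^{\rm C-P}=30\,\mathcal K c_1^2+o(c_1^2),\qquad c_2^{\rm FM-S}=20c_1-90\,\mathcal K c_1^2+o(c_1^2),\tag{21}$$

$$\mathcal K=\frac{q^2}{2q^2-1}\left[c_0+\frac{k_BT\lambda_{dB}^3}{\mathrm{Li}_{1/2}(e^{-\kappa(s)/k_BT})}\right]^{-1}.$$

To leading order, the FM-S boundary moves three times as far in $c_2$ as the C-P boundary.

**(iii) Small thermal fraction.** Consider a transition point, and let $n$ be the density of either phase. In the P or FM state, $\sigma\le n_T$ gives $W=O(|c_1|n_cn_T)$, so $\Delta\,n_c=O(|c_1|n_T)$. The Gross-Pitaevskii equation gives $\mu=2h(\zeta)n_c+O(c_0n_T)$. Hence $n_c$ and $r$ equal $n+O(n_T)$ in both phases.

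Up to $O(c_0n_T)$, the fields on the three populations, in units of $|c_1|n$, are then

$$\text{C}:(2,2,2),\qquad\text{P}:(0,3,3),\qquad\text{S}:(3,4,3),\qquad\text{FM}:(0,4,6).$$

These field errors, together with the interaction among the populations, change each minimum by $O(c_0n_T^2)$. The lower bound follows by completing the square, and the upper bound by inserting the ideal populations. Since $\min_x[\kappa x+\varphi(x)]=-p(\kappa)$, Eq. (20) gives

$$\frac{n^2}{10}\,c_2^{\rm C-P}=p(0)+2p(3c_1n)-3p(2c_1n)+O(c_0n_T^2),\tag{22}$$

$$\frac{n^2}{10}\left(20c_1-c_2^{\rm FM-S}\right)=p(0)+p(6|c_1|n)-2p(3|c_1|n)+O(c_0n_T^2).\tag{23}$$

As $T\to0$ at fixed $c_0$, $c_1$ and $\mu>0$, both displacements are asymptotic to $10\,p(0)/n^2\propto T^{5/2}$.

## IV. Summary and Conclusions

We have classified the HF equilibrium states of a dilute spin-2 gas with weak spin-dependent interactions, uniformly in temperature and without a symmetry ansatz. Only the FM, C, P and S phases occur for $c_1\neq0$. The FM-C and P-S boundaries stay at $c_1=0$, in agreement with Refs. [4–6]. The C-P and FM-S boundaries are displaced at every positive temperature, with the laws (21)–(23). The uniformity in temperature comes from the screening bound (11), which holds for every $f\ge2$.

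These results concern the homogeneous HF functional, so they omit the quantum fluctuations studied in Ref. [6]. The constant $\varepsilon_0$ comes from a compactness argument and has not been evaluated. We therefore do not claim that the full classification covers a particular atomic species. The results of Sec. III B and consequence (i) hold under explicit conditions, and the coupling ratios of $^{23}$Na and $^{87}$Rb listed in Ref. [9] satisfy $\lambda_\ell>0$.
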